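\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\al{\alpha}
\newcommand\ga{\gamma}
\newcommand\Ga{\Gamma}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\si{\sigma}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\epsi{\varepsilon}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\F{\mathcal F}
\newcommand\K{\mathcal K}
\newcommand\SSS{\mathfrak S}
\newcommand\one{\mathbf1}
\newcommand\tr{\operatorname{Tr}}
\newcommand\Var{\operatorname{Var}}
\newcommand\ccdot{\,\cdot\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
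\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[]{Rigidity and the hierarchy of Palm measures for shift invariant subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A unimodular function $\varphi$ on the circle defines a determinantal measure $M_\varphi$ on subsets of $\Z$, whose kernel is the projection onto $\varphi H^2$. Smooth functions give Schur measures, and certain functions with one jump give gamma kernel measures. Bufetov and Olshanski proved that the Palm measures of a gamma kernel measure are absolutely continuous with respect to its shift, and asked what can be said for general $\varphi$.

We show that this hierarchy holds for almost every analytic perturbation of an arbitrary $\varphi$. It is either strict, which happens when $M_\varphi$ is number rigid, or it collapses to a single measure class.

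Our main result locates the transition. For every $\varphi$, recurrence of the symmetrized random walk with step distribution $|\wh\varphi(n)|^2$ implies rigidity. If $\varphi$ is H\"older continuous and its logarithm has Fourier coefficients of size $\sqrt{a(k)}/k$, with $a$ slowly varying, then recurrence is also necessary, and $M_\varphi$ is rigid if and only if $\sum1/(ka(k))=\infty$. In particular, the H\"older exponent $1/2$ is critical for reading the winding number of $\varphi$ from a sample.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sect1}

\subsection{Determinantal measures and shift invariant subspaces}

Let $\Om:=\{0,1\}^\Z$ be the space of subsets of $\Z$. To a closed subspace $L\subseteq\ell^2(\Z)$, with orthogonal projection $K$, there corresponds a probability measure $M[L]$ on $\Om$. It gives mass $\det[K(x_i,x_j)]$ to the set of those $\om$ that contain the distinct points $x_1,\dots,x_n$; see \cite{Ly}, \cite{HKPV}.

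We identify $\ell^2(\Z)$ with $L^2(\T)$ by the Fourier transform, denote by $u$ the variable on the unit circle $\T$, and by $P$ the projection onto the Hardy space $H^2$. A \emph{symbol} is a measurable function $\varphi$ on $\T$ with $|\varphi|=1$. We set
$$
K_\varphi:=\varphi P\bar\varphi, \qquad M_\varphi:=M[\varphi H^2].
$$
The spaces $\varphi H^2$ are exactly the closed subspaces that the shift maps onto a proper part of themselves \cite{Helson}. The measure $M_{u\varphi}$ is the translate of $M_\varphi$ by one step.

A continuous symbol with winding number $m$ has the form
\begin{equation}\label{eq1.A}
\varphi=\operatorname{const}\cdot\, u^me^Y, \qquad Y=\sum_{k=1}^\infty\big(t_ku^{-k}-\bar t_ku^k\big).
\end{equation}
If $\sum k|t_k|^2<\infty$, then $M_\varphi$ is a Schur measure \cite{Ok} and lives on a countable set. The sequence $t_k=z/k$ just violates this condition. It gives a discontinuous symbol $\varphi_z$, and $M_{\varphi_z}$ is, after a relabelling of the lattice, the gamma kernel measure of the principal series \cite{BorO}, \cite[Section 5]{BO}. Note that $\varphi_{z+1}=-u\varphi_z$.

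\subsection{The hierarchy for a general symbol}

For a measure $M$ on $\Om$ and $p\in\Z$, let $M(p)$ be the reduced Palm measure, that is, the law of $\om\setminus\{p\}$ given $p\in\om$. Let $\wt M(p)$ be the law of $\om$ given $p\notin\om$. We write $\sim$ for equivalence of measures, and call mutually singular measures \emph{disjoint}.

Bufetov and Olshanski \cite{BO} expressed $M_{\varphi_z}(p)$ as $\wt M_{u\varphi_z}(p)$ times a multiplicative functional. Their proof rests on the explicit form of the gamma kernel. They asked what can be said about $M_\varphi$ for a general symbol \cite[Question 5.2]{BO}.

Let $\SSS$ be the group of finitary permutations of $\Z$.

\begin{definition}
A symbol $\varphi$ is \emph{regular} if $M_\varphi$ is $\SSS$-quasi-invariant. A measure $M$ is \emph{rigid} \cite{GP} if for every finite $F\subset\Z$ the number $|\om\cap F|$ is almost surely determined by $\om\setminus F$.
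\end{definition}

Let $\zeta_1,\zeta_2,\dots$ be independent centered complex Gaussian variables with rotation invariant laws and $\E|\zeta_k|^2=4^{-k}$. They define a random real analytic symbol
$$
\theta_\zeta:=\exp\sum_{k=1}^\infty\big(\zeta_ku^{-k}-\bar\zeta_ku^k\big).
$$
A symbol $\theta$ belongs to $H^{1/2}$ if $\sum|n|\,|\wh\theta(n)|^2<\infty$. Its degree is then minus the index of the Toeplitz operator $P\theta P$.

\begin{theorem}\label{thm1.A}
Let $\varphi$ be an arbitrary symbol.

{\rm(i)} The symbol $\theta_\zeta\varphi$ is almost surely regular.

{\rm(ii)} If $\varphi$ is regular, then $M_\varphi$ is $\SSS$-ergodic and
$$
M_\varphi(p)\sim\wt M_{u\varphi}(p), \qquad p\in\Z.
$$
Moreover, $M_{\theta\varphi}\ll M_\varphi$ for every symbol $\theta\in H^{1/2}$ of degree $0$. Two measures with regular symbols are either equivalent or disjoint.

{\rm(iii)} If $M_\varphi$ is rigid, then the measures $M_{u^k\varphi}$, $k\in\Z$, are pairwise disjoint. If $\varphi$ is regular and $M_\varphi$ is not rigid, then these measures are all equivalent, and $M_\varphi$ is quasi-invariant under changing the occupation of any site. Multiplying $\varphi$ by a symbol from $H^{1/2}$ does not affect rigidity.
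\end{theorem}

In the two cases of (iii) we say that the hierarchy is \emph{strict} or that it \emph{collapses}.

\subsection{Recurrence and the main result}

By the \emph{walk of $\varphi$} we mean the random walk on $\Z$ with step distribution $\frac12(|\wh\varphi(n)|^2+|\wh\varphi(-n)|^2)$. By the Chung--Fuchs criterion \cite[\S8]{Spitzer}, it is recurrent if and only if
\begin{equation}\label{eq1.B}
\int_0^\pi\frac{d\de}{\Vert\varphi(e^{i\de}\ccdot)-\varphi\Vert_{L^2}^2}=\infty.
\end{equation}

\begin{theorem}\label{thm1.B}
If the walk of a symbol $\varphi$ is recurrent, then $M_\varphi$ is rigid.
\end{theorem}

The main result is a converse. In its statement $a$ is a slowly varying function on $[1,\infty)$, locally bounded away from $0$ and $\infty$, and $\asymp$ means that the ratio of the two sides lies between positive constants.

\begin{theorem}\label{thm1.C}
Let $\varphi$ be a symbol that is H\"older continuous with some exponent $\al\in(0,1)$. Suppose that, in the notation \eqref{eq1.A}, $|t_k|\asymp\sqrt{a(k)}/k$ for all large $k$. The following are equivalent:

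{\rm(a)} $M_\varphi$ is rigid;

{\rm(b)} the walk of $\varphi$ is recurrent;

{\rm(c)} $\displaystyle\sum_k\frac1{k\,a(k)}=\infty$.
\end{theorem}

Apart from H\"older continuity, nothing is assumed about the arguments of the $t_k$. For example, a H\"older symbol with $|t_k|\asymp(\log k)^b/k$ gives a rigid measure if and only if $b\le1/2$. So the hierarchy can collapse when the coefficients exceed those of the gamma kernel by a mere logarithm.

\begin{corollary}\label{cor1.D}
Set $\varpi(\de):=\sqrt{\de\,a(1/\de)}$.

{\rm(i)} If $\int_0\varpi^{-2}d\de=\infty$, then every symbol $\varphi$ with modulus of continuity $O(\varpi)$ gives a rigid measure, and the $M_{u^k\varphi}$ are pairwise disjoint. This covers all symbols of class $C^{1/2}$.

{\rm(ii)} If $\int_0\varpi^{-2}d\de<\infty$, then there is a symbol $\varphi$ with modulus of continuity $O(\varpi)$ such that all the $M_{u^k\varphi}$ are equivalent.
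\end{corollary}

In case (ii), a sample cannot distinguish with certainty between continuous maps with different winding numbers. The corresponding question for the sequence $|\wh\varphi(n)|$ in place of a sample is due to Brezis; see \cite{BK}.

\subsection{Earlier work and the method}

Regularity of $\varphi_z$ is a theorem of Olshanski \cite{Ols-2011}. Bufetov extended quasi-invariance to integrable kernels \cite{Buf-quasi}, proved rigidity for the gamma kernel \cite{Buf-rigid}, and found further Palm hierarchies for special kernels, see \cite{Buf-CH}. Theorems \ref{thm1.A} and \ref{thm1.B} need no integrability. Together with \cite{Ols-2011} they recover, for the principal series, the rigidity of \cite{Buf-rigid} and the absolute continuity of \cite{BO}, though not the formula for the density. The use of quasifree states in equivalence problems for determinantal measures, and the link between ergodicity and irreducibility, come from \cite{Ols-2020}.

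The standard proof of rigidity, due to Ghosh and Peres \cite{GP}, predicts $|\om\cap F|$ by linear statistics, and we use it for Theorem \ref{thm1.B}. For stationary processes there are exact criteria for such \emph{linear} rigidity \cite{BDQ}, \cite{LR}. Their failure does not exclude a nonlinear predictor. Non-rigidity of a projection process was proved for the Bergman kernel \cite{HS} and for a class of radial kernels in the plane \cite{GK}. Peres and Sly \cite{PeS} showed that heavy tailed perturbations of a lattice destroy rigidity. The point of Theorem \ref{thm1.C} is that, in our class, every predictor fails as soon as the linear ones do.

To prove this, we replace $\varphi H^2$ by the graph of a Hankel matrix. Given the holes, the particles form a determinantal process spanned by a few random columns of the matrix. H\"older continuity makes these columns behave like independent random signs, so that their linear combinations are spread out. We then expose the particles scale by scale. The conditional probability that a given site is occupied is a martingale, and the scale $2^j$ adds only $O(1/a(2^j))$ to its relative variance. Martingales of conditional kernels go back to \cite{Ly}, \cite{BQS}, and conditioning on a random part of the configuration was studied in \cite{CG}.

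\section{Preliminaries on measure classes}\label{sect2}

\subsection{The Fock space}

Fix a closed subspace $L\subset\ell^2(\Z)$ of infinite dimension and codimension, with projection $K$. Let $\F=\bigoplus_{k\in\Z}\F_k$ be the fermionic Fock space over $L^\perp\oplus\bar L$, graded by charge, and let $v\in\F_0$ be the vacuum. It carries operators $\psi_x^*,\psi_x$ ($x\in\Z$) of degrees $+1$ and $-1$, which satisfy the canonical anticommutation relations. We use two classical facts; see \cite{SV}, \cite[Chapter 10]{PS}, \cite{Ols-2020}.

\smallskip

(F1) The operators $\psi_x^*,\psi_x$ act irreducibly on $\F$, and the products $\psi_x^*\psi_y$ act irreducibly on each $\F_k$.

(F2) Let $L'$ be a closed subspace with projection $K'$, such that $K'-K$ is Hilbert--Schmidt. Let $k$ be the index of $K:L'\to L$. Then $\F_k$ contains a unit vector $v'$ such that $(\F,v')$ is the Fock representation of $L'$ with vacuum $v'$.

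\smallskip

The commuting projections $n_x:=\psi_x^*\psi_x$ define a projection valued measure $E$ on $\Om$. The measure $(E(\ccdot)v,v)$ is $M[L]$. Let $\mu_k=\mu_k[L]$ be a probability measure whose null sets are the Borel sets $\mathcal B$ with $E(\mathcal B)\F_k=0$. It is unique up to equivalence.

\subsection{The classes $\mu_k$}

Recall that two quasi-invariant ergodic measures are equivalent or disjoint. Also, a quasi-invariant measure that is absolutely continuous with respect to a quasi-invariant ergodic one is equivalent to it.

\begin{proposition}\label{prop2.A}
{\rm(i)} Each $\mu_k$ is $\SSS$-quasi-invariant and ergodic.

{\rm(ii)} In the situation of {\rm(F2)}, $M[L']\ll\mu_k[L]$, and $\mu_l[L']\sim\mu_{k+l}[L]$ for all $l$.

{\rm(iii)} $\mu_k(p)\sim\wt\mu_{k-1}(p)$ for all $k$ and $p$.

{\rm(iv)} If $M[L]$ is rigid, then the $\mu_k$ are pairwise disjoint. Otherwise they are all equivalent, and quasi-invariant under changing the occupation of a site.
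\end{proposition}

In particular, rigidity is preserved by Hilbert--Schmidt perturbations of the projection.

\begin{proof}
(i) For $x\ne y$, the unitary operator $U_{xy}:=1-(\psi_x^*-\psi_y^*)(\psi_x-\psi_y)$ preserves $\F_k$. Conjugation by it exchanges $n_x$ and $n_y$ and fixes the other $n_z$. This gives quasi-invariance. If $\mathcal B$ is invariant, then $E(\mathcal B)$ commutes with all $n_x$ and $U_{xy}$, hence with $\psi_x^*\psi_y=U_{xy}n_y(1-n_x)$. By (F1) it is a scalar on $\F_k$.

(ii) This follows from (F2), since the charge relative to $v'$ is the charge relative to $v$ minus $k$.

(iii) We have $0<\mu_k(p\in\om)<1$. Otherwise, by (i), either all $\psi_x$ or all $\psi_x^*$ would annihilate $\F_k$, which is impossible as $L$ and $L^\perp$ are infinite-dimensional. Now $\psi_p$ maps $n_p\F_k$ isometrically onto $(1-n_p)\F_{k-1}$ and commutes with $n_x$ for $x\ne p$.

(iv) By (i) and (iii), $\mu_k\sim\mu_l$ if and only if $\mu_{k-1}\sim\mu_{l-1}$.

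Let $M:=M[L]$. For a finite set $F$ and $A\subseteq F$, let $\nu_A$ be the image under $\om\mapsto\om\setminus F$ of the restriction of $M$ to $\{\om\cap F=A\}$. For $A'\subseteq F$, the vector
$$
\prod_{x\in A\triangle A'}(\psi_x+\psi_x^*)\cdot E(\{\om\cap F=A\})\,v
$$
has charge $|A'|-|A|$ and spectral measure $\de_{A'}\otimes\nu_A$. Such vectors span a dense subspace of $\F$. Hence $M$ is disjoint from $\mu_k$ if and only if $\nu_A$ and $\nu_{A'}$ are disjoint whenever $|A'|-|A|=k$. Rigidity means exactly that this holds for all $k\ne0$. Since $M\ll\mu_0$, the first assertion follows.

Suppose that $M$ is not rigid, and let $F$ witness this. Conditioning on finitely many sites gives a determinantal measure with Hermitian kernel, under which $|\om\cap F|$ is a sum of $|F|$ independent Bernoulli variables \cite{Ly}, \cite{HKPV}. By martingale convergence, the last property persists after conditioning on $\om\setminus F$. So with positive probability the conditional law of $|\om\cap F|$ charges two consecutive values. Thus $M$ is not disjoint from $\mu_1$. It follows that $\mu_0\sim\mu_1$, and all the $\mu_k$ are equivalent. Finally, the unitary operator $\psi_x+\psi_x^*$ on $\F$ implements the change of occupation at $x$.
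\end{proof}

\section{The hierarchy for a general symbol}\label{sect3}

\subsection{Holomorphic functions of Gaussian variables}

The following property of holomorphic Wiener functionals is known, cf. \cite{Sugita}. We include the short proof. Let $\ga$ be the law of $\zeta=(\zeta_1,\zeta_2,\dots)$.

\begin{lemma}\label{lemma3.A}
A nonzero element $G$ of the closure in $L^2(\ga)$ of the holomorphic polynomials is almost surely nonzero.
\end{lemma}

\begin{proof}
Set $G_r:=\E[G\mid\zeta_1,\dots,\zeta_r]$. For a polynomial, this operation sets the remaining variables equal to $0$. So $G_r$ is an entire function of $r$ variables. For large $r$ it is not identically zero, hence almost surely nonzero. By subharmonicity,
$$
\E[\log(\epsi+|G|)\mid\zeta_1,\dots,\zeta_r]\ge\log(\epsi+|G_r|), \qquad \epsi>0,
$$
first for polynomials and then, by approximation, for $G$. Letting $\epsi\to0$ we see that $\log|G|>-\infty$ almost surely.
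\end{proof}

\subsection{Proof of Theorem \ref{thm1.A}}

We apply Section \ref{sect2} to $L:=\varphi H^2$. For a symbol $\theta\in H^{1/2}$, the operator
$$
K_{\theta\varphi}-K_\varphi=\varphi\,[\theta,P]\,\bar\theta\bar\varphi
$$
is Hilbert--Schmidt, and the index in (F2) is minus the degree of $\theta$. Thus
\begin{equation}\label{eq3.A}
M_{\theta\varphi}\ll\mu_{-k} \qquad\text{if $\theta$ has degree $k$}.
\end{equation}
If $\varphi$ is regular, then so is $u^k\varphi$, and \eqref{eq3.A} improves to $M_{u^k\varphi}\sim\mu_{-k}$. Claims (ii) and (iii) now follow from Proposition \ref{prop2.A}. It remains to prove (i).

\emph{Step} 1. Multiplication by $\varphi$ identifies $\F$ with the Fock space of $H^2$. By the boson--fermion correspondence (\cite[\S8]{SW}, \cite[Appendix A]{Ok}), $\F_0$ has an orthonormal basis $\{v_\la\}$, indexed by partitions, such that the vector attached by (F2) to $\theta_\zeta L$ is proportional to
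$$
\Phi(\zeta):=\sum_\la s_\la(\zeta)v_\la.
$$
Here $s_\la(\zeta)$ is the Schur function evaluated at the power sums $p_k=k\zeta_k$. The Cauchy identity gives $\Vert\Phi(\zeta)\Vert^2=\exp\sum k|\zeta_k|^2$. The mean of this quantity is $\prod(1-k4^{-k})^{-1}<\infty$.

\emph{Step} 2. By the spectral theorem, embed $\F_0$ in $L^2(\Om,\mu_0;\ell^2)$ so that $E$ acts by multiplication. For $\mu_0$-almost every $\om$, some $v_\la(\om)$ is nonzero. The series for $\Phi$ converges in $L^2(\ga\times\mu_0;\ell^2)$. So, for almost every $\om$, the function $\zeta\mapsto\Phi(\zeta)(\om)$ is a limit in $L^2(\ga;\ell^2)$ of holomorphic polynomials. It is not the zero function, because the $s_\la$ are linearly independent and those of different degrees are orthogonal in $L^2(\ga)$.

By Lemma \ref{lemma3.A} and Fubini's theorem, for almost every $\zeta$ the function $\Phi(\zeta)$ is nonzero $\mu_0$-almost everywhere. This means that $M_{\theta_\zeta\varphi}\sim\mu_0$, and $\mu_0$ is quasi-invariant. \qed

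\section{Recurrence implies rigidity}\label{sect4}

We denote the Hilbert--Schmidt norm by $\Vert\ccdot\Vert_2$.

\begin{proof}[Proof of Theorem \ref{thm1.B}]
Let $g$ be a finitely supported real function on $\Z$, viewed as a diagonal operator. Since $K_\varphi$ is a projection, the variance of $\sum_{x\in\om}g(x)$ equals $\frac12\Vert[g,K_\varphi]\Vert_2^2$. Since $g$ commutes with $P$,
$$
[g,K_\varphi]=[g,\varphi]P\bar\varphi+\varphi P[g,\bar\varphi].
$$
Therefore,
$$
\Var\sum_{x\in\om}g(x)\le2\Vert[g,\varphi]\Vert_2^2=2\sum_{x,y}|\wh\varphi(x-y)|^2(g(x)-g(y))^2.
$$
The right-hand side is a multiple of the Dirichlet form of the walk. For a recurrent walk, every finite set $F$ has zero capacity \cite[Section 2]{Woess}. So there are functions $g$, equal to $1$ on $F$, with arbitrarily small variance. Thus $|\om\cap F|$ is a limit in $L^2$ of functions of $\om\setminus F$.
\end{proof}

In the rest of the paper $\varphi$ is as in Theorem \ref{thm1.C}. We use the standard properties of slowly varying functions \cite[Chapter 1]{BGT}, in particular $a(k)=k^{o(1)}$ and Karamata's theorem. They give
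\begin{equation}\label{eq4.A}
\Vert Y(e^{i\de}\ccdot)-Y\Vert_{L^2}^2\le C\sum_k|t_k|^2\min(1,k^2\de^2)\le C\de\,a(1/\de), \qquad 0<\de<1.
\end{equation}
The same bound holds for $\varphi$ in place of $Y$. By \eqref{eq1.B}, (c) implies (b), and by Theorem \ref{thm1.B}, (b) implies (a). So it remains to show that $M_\varphi$ is not rigid when
\begin{equation}\label{eq4.B}
\sum_j\frac1{n_j}<\infty, \qquad n_j:=a(2^j).
\end{equation}

\section{Reduction to a Hankel matrix}\label{sect5}

\subsection{Linearization}

By Theorem \ref{thm1.A}(iii), we may take $\varphi=e^Y$ and change finitely many $t_k$. So we assume that
$$
|t_k|\asymp\si(k):=\sqrt{a(k)}/k \qquad\text{for all $k\ge1$}.
$$
Set $B:=(1-P)YP$. Giving the site $-x$ the label $x$, we view $B$ as the Hankel matrix
$$
B(x,y)=t_{x+y}, \qquad x\ge1,\quad y\ge0.
$$
Let $B_R$ be its submatrix with rows $x\ge R$. It does not change if we subtract from $Y$ a trigonometric polynomial of degree less than $R$. Since $Y$ is H\"older continuous, Jackson's theorem gives
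\begin{equation}\label{eq5.A}
\Vert B_R\Vert\le CR^{-\al}.
\end{equation}
Let $L_B:=\{g+Bg:g\in H^2\}$ be the graph of $B$.

\begin{lemma}\label{lemma5.A}
The projections onto $\varphi H^2$ and $L_B$ differ by a Hilbert--Schmidt operator.
\end{lemma}

\begin{proof}
Since $Y$ is purely imaginary, $[Y,P]=B+B^*$. The operator $K_\varphi-P-[Y,P]$ on $L^2(\T)$ has the kernel
$$
\frac{e^{Y(u)-Y(u')}-1-(Y(u)-Y(u'))}{1-u\bar u'}.
$$
Its modulus is at most $|Y(u)-Y(u')|^2/|u-u'|$. By \eqref{eq4.A} and H\"older continuity, its square integral is at most $C+C\int_0^1\de^{2\al-1}a(1/\de)d\de<\infty$.

Thus $A:=P+B+B^*$ differs from the projection $K_\varphi$ by a Hilbert--Schmidt operator. Consequently $A^2-A=B^*B+BB^*$ is Hilbert--Schmidt, and so are both summands. With $G:=(1+B^*B)^{-1}$, the projection onto $L_B$ has the blocks $G$, $GB^*$, $BG$, $BGB^*$. They differ from the blocks $1$, $B^*$, $B$, $0$ of $A$ by Hilbert--Schmidt operators.
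\end{proof}

By Proposition \ref{prop2.A}, Theorem \ref{thm1.C} reduces to the following statement.

\begin{proposition}\label{prop5.B}
If \eqref{eq4.B} holds, then $M[L_B]$ is not rigid.
\end{proposition}

\subsection{The finite model}

Let $B^N$ consist of the columns $y\le N$ of $B$, and let $L^N\subset L_B$ be its graph. The measures $M[L^N]$ converge weakly to $M[L_B]$. We work with $M[L^N]$. The constants $c,C>0$ and the terms $o(1)$ below do not depend on $N$.

A configuration is described by its \emph{particles} $S:=\{x\ge1:-x\in\om\}$ and its \emph{holes} $T:=\{0\le y\le N:y\notin\om\}$. We have $|S|=|T|$, and $\PP(S,T)$ is proportional to $|\det B(S,T)|^2$. The Cauchy--Binet formula has three consequences.

\smallskip

$\bullet$ $\PP(T)$ is proportional to the Gram determinant of the columns indexed by $T$. So $T$ is determinantal, with kernel $Q(1+Q)^{-1}\le Q$, where $Q:=(B^N)^*B^N$. By Hadamard's inequality, for distinct $y_i$,
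\begin{equation}\label{eq5.B}
\PP(y_1,\dots,y_q\in T)\le\prod_i\rho(y_i), \qquad \rho(y):=\sum_{x\ge1}|t_{x+y}|^2\asymp\frac{a(y+1)}{y+1}.
\end{equation}

$\bullet$ Likewise, $S$ is determinantal, with kernel $Q'(1+Q')^{-1}$, where $Q':=B^N(B^N)^*$. Since $B$ is bounded,
\begin{equation}\label{eq5.C}
\PP(x\in S)\asymp a(x)/x, \qquad x\le N.
\end{equation}

$\bullet$ Given $T$, the set $S$ has the law $M[V_T]$, where $V_T$ is the span of the columns indexed by $T$.

\section{The columns selected by the holes}\label{sect6}

Set $\eta:=\al/2$ and $I_j:=[2^j,2^{j+1})\cap\Z$. In this section $j$ is large and $R:=2^j$. We write $\langle\ccdot\rangle_I$ for the average over a set $I$. Put
$$
T_j:=T\cap[R^{1-\eta},R^{1+\eta}], \qquad \xi_y(x):=\frac{t_{x+y}}{\si(R+y)}.
$$
For $x\in I_j\cup I_{j+1}$ we have $|\xi_y(x)|\asymp1$.

\begin{definition}
The set $T$ is \emph{$j$-good} if $|T_j|\le R^{\eta/4}$ and the following holds. Take any product of at most eight factors $\xi_y$ or $\bar\xi_y$, with $y\in T_j$, in which some index $y$ occurs exactly once. Then its averages over $I_j$ and over $I_{j+1}$ have modulus at most $R^{-\eta}$.
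\end{definition}

\begin{lemma}\label{lemma6.A}
The probability that $T$ is not $j$-good is at most $R^{-\eta/4+o(1)}$.
\end{lemma}

\begin{proof}
All indices below range over $[R^{1-\eta},R^{1+\eta}]$. We have $\sum_y\rho(y)\le R^{o(1)}$, so Markov's inequality deals with $|T_j|$.

Let $I$ be $I_j$ or $I_{j+1}$. Fix the pattern of coincidences and conjugations in the product. Conjugating if necessary, write it as $G\xi_y$, where $y$ occurs once. Fix the other indices. Then $|G|\le C$ on $I$, and \eqref{eq5.A} gives
$$
\sum_y\Big|\sum_{x\in I}G(x)t_{x+y}\Big|^2\le CR^{1-2\al}.
$$
In our range $\rho(y)/\si(R+y)^2\le R^{1+\eta+o(1)}$. Therefore,
$$
\sum_y\rho(y)\,|\langle G\xi_y\rangle_I|^2\le R^{\eta-2\al+o(1)}.
$$
Summing over the other indices with the weights $\rho$ costs a factor $R^{o(1)}$. By \eqref{eq5.B}, the expected number of products whose average exceeds $R^{-\eta}$ is at most $R^{3\eta-2\al+o(1)}=R^{-\eta+o(1)}$.
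\end{proof}

For a nonnegative definite matrix $A$ indexed by $T_j$, set
$$
A[x]:=\sum_{y,y'\in T_j}A_{yy'}\,\xi_y(x)\overline{\xi_{y'}(x)}.
$$

\begin{lemma}\label{lemma6.B}
Let $T$ be $j$-good, $I\in\{I_j,I_{j+1}\}$, and $A\ne0$. Then
$$
\langle A[\ccdot]\rangle_I\asymp\tr A, \qquad \langle A[\ccdot]^2\rangle_I\le C(\tr A)^2,
$$
$$
\#\{x\in I:A[x]<c\tr A\}\le CR\left(\frac{\Vert A\Vert}{\tr A}\right)^2.
$$
\end{lemma}

\begin{proof}
Write $A[x]=D(x)+W(x)$, where $D$ collects the terms with $y=y'$. Then $D(x)\asymp\tr A$. Also,
$$
\sum|A_{yy'}|\le R^{\eta/4}\Vert A\Vert_2, \qquad \Vert A\Vert_2^2\le\Vert A\Vert\tr A\le(\tr A)^2.
$$
So $|\langle W\rangle_I|\le R^{-3\eta/4}\tr A$, which gives the first claim. The other two follow, with the help of Markov's inequality, from the bound
\begin{equation}\label{eq6.A}
\langle W^4\rangle_I\le C\Vert A\Vert_2^4.
\end{equation}

We prove \eqref{eq6.A} as one proves Khinchin's inequality. Expand $W^4$. The terms in which some index occurs exactly once contribute at most $R^{-\eta}(R^{\eta/4}\Vert A\Vert_2)^4=\Vert A\Vert_2^4$. Group the other terms by their pattern of coincidences. A pattern is a multigraph with four edges, no loops, and all degrees at least $2$. It contributes at most $C\sum\prod_e|A_e|$, where the sum is over labellings of the vertices. Sum over one vertex at a time, using the inequality
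$$
\sum_y\prod_{i=1}^d|F_i(y)|\le\prod_{i=1}^d\Vert F_i\Vert_{\ell^2}, \qquad d\ge2.
$$
The result is at most $C\Vert A\Vert_2^4$.
\end{proof}

\section{Collapse of the hierarchy}\label{sect7}

\subsection{Exposing the particles}

Assume \eqref{eq4.B}, so that $n_j\to\infty$. Fix a large $j_0$, then $J>j_0$ and $N\ge2^{J+2}$. Give the particles independent marks, uniform on $(0,1)$. We define a filtration with time $\tau\in[j_0,J+1]$.

At time $j_0$ we see $T$ and all particles below $2^{j_0}$. We let $p$ be the least point of $I_{j_0}$ that maximizes the conditional probability of belonging to $S$. The site $p$ is never examined. During \emph{stage} $j$, which is the time interval $[j,j+1]$, a particle of $I_j\setminus\{p\}$ becomes visible at time $j$ plus its mark.

At time $\tau$ of stage $j$, let $Z$ be the set of visible particles. Set $w(p):=1$ and, for $x\ne p$,
$$
w(x):=\begin{cases}0,& x<2^j,\\ j+1-\tau,& x\in I_j,\\ 1,& x\ge2^{j+1}.\end{cases}
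$$
By Bayes' formula, the set $S'$ of invisible particles has conditional law proportional to $|\det B(Z\cup S',T)|^2\prod_{x\in S'}w(x)$. Denote the sum of these weights by $D(T,Z,w)$. The law is $M[\sqrt w\,V]$, where
$$
V:=\{f\in V_T:f|_Z=0\}.
$$
Almost surely, $\sum w|f|^2$ is the square of a norm on $V$. From now on $V$ carries this norm. Let $\{f_i\}$ be an orthonormal basis of $V$ and
$$
\K(x,x'):=\sum_if_i(x)\overline{f_i(x')}.
$$
An invisible particle is at $x$ with conditional probability $w(x)\K(x,x)$. In particular,
$$
m_\tau:=\K(p,p)
$$
is the conditional probability that $p\in S$, and is therefore a martingale.

During stage $j$, a particle appears at $x\in I_j\setminus\{p\}$ at rate $\K(x,x)$. When it does, $m$ decreases by $|\K(x,p)|^2/\K(x,x)$. Between such moments $m$ is continuous and piecewise smooth. So its predictable quadratic variation is
\begin{equation}\label{eq7.A}
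d\langle m\rangle=m^2\La\,d\tau, \qquad \La:=\sum_{x\in I_j\setminus\{p\}}\frac{|f(x)|^4}{\K(x,x)}, \qquad f:=\frac{\K(\ccdot,p)}{\sqrt m}.
\end{equation}
Here $f$ is a unit vector of $V$, so $|f(x)|^2\le\K(x,x)$. Terms with $\K(x,x)=0$ are omitted, and $\La:=0$ if $m=0$.

\subsection{Two maximal estimates}

Every $f\in V$ has a unique expansion $f=\sum_{y\in T}g_y(f)B(\ccdot,y)$. Let $\kappa_y:=\sum_i|g_y(f_i)|^2$ be the squared norm of the functional $g_y$ on $V$. For $y\notin T$ set $\kappa_y:=0$. With $R=2^j$ as before, put
$$
\Xi_j:=\sum_{y\in T\setminus T_j}\si(R+y)\sqrt{\kappa_y}, \qquad X_j:=\sum_{x\in I_{j+1}}\K(x,x).
$$

\begin{lemma}\label{lemma7.A}
With probability at least $1-R^{-\eta/4+o(1)}-C/n_j$, the inequalities
\begin{equation}\label{eq7.B}
\Xi_j\le R^{-1/2-\eta/4}, \qquad X_j\ge cn_j
\end{equation}
hold throughout stage $j$.
\end{lemma}

\begin{proof}
\emph{Step} 1. We show that $\kappa_y$ is a supermartingale with mean at most $1$. Let $y\in T$, and let $Q_\la$ be the Gram matrix of the columns indexed by $T$ with respect to the weight $w+\la\one_Z$. As $\la\to\infty$, the entry $(Q_\la^{-1})_{yy}$ tends to $\kappa_y$. Cramer's rule and the Cauchy--Binet formula then give
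$$
\kappa_y=\frac{D(T\setminus\{y\},Z,w)}{D(T,Z,w)}.
$$
Fix $T$, and apply the same exposure rule to a set $S$ with law $M[V_T]$ and to one with law $M[V_{T\setminus\{y\}}]$. The likelihood ratio of the second observation with respect to the first is $\kappa_y\,\PP(T)/\PP(T\setminus\{y\})$. A likelihood ratio is a supermartingale with mean at most $1$. So $\kappa_y$ is a supermartingale, and
$$
\E\kappa_y\le\sum_{T\ni y}\PP(T\setminus\{y\})\le1.
$$

\emph{Step} 2. By concavity of the square root, $\Xi_j$ is a nonnegative supermartingale. By Step 1 and \eqref{eq5.B}, $\E\sqrt{\kappa_y}\le\sqrt{\rho(y)}$. Hence
$$
\E\,\Xi_j\le\sum_{y<R^{1-\eta}}\frac{R^{-1+o(1)}}{\sqrt{y+1}}+\sum_{y>R^{1+\eta}}y^{-3/2+o(1)}\le R^{-1/2-\eta/2+o(1)}.
$$
The maximal inequality gives the first bound in \eqref{eq7.B}.

\emph{Step} 3. Until the end of stage $j$, $X_j$ is the conditional expectation of $|S\cap I_{j+1}|$. By \eqref{eq5.C}, this count has mean $\asymp n_j$. Its variance is at most its mean, since $S$ is determinantal with Hermitian kernel. By Doob's inequality, $X_j$ stays above half of its mean with probability at least $1-C/n_j$.
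\end{proof}

\subsection{The cost of one scale}

\begin{lemma}\label{lemma7.B}
Let $j$ be large and $T$ be $j$-good. Suppose that \eqref{eq7.B} holds at some moment of stage $j$. Then at that moment
$$
\La\le\frac{C_0}{n_j}, \qquad \frac{c_0n_j}R\le\max_{x\in I_j}\K(x,x)\le\frac14,
$$
with constants $c_0,C_0>0$ that do not depend on $j_0$, $J$, $N$.
\end{lemma}

\begin{proof}
\emph{Step} 1. For $f\in V$ write $f=f'+f''$, where
$$
f':=\sum_{y\in T_j}\ga_y(f)\xi_y, \qquad \ga_y(f):=\si(R+y)g_y(f).
$$
For $x\in I_j\cup I_{j+1}$, Minkowski's inequality gives
\begin{equation}\label{eq7.C}
\Big(\sum_i|f_i''(x)|^2\Big)^{1/2}\le\sum_{y\in T\setminus T_j}|t_{x+y}|\sqrt{\kappa_y}\le CR^{-1/2-\eta/4}.
\end{equation}
In particular, $|f''(x)|$ obeys the same bound for every unit vector $f$.

\emph{Step} 2. Let $f\in V$ be a unit vector and $\ga:=\ga(f)$. Since $w=1$ on $I_{j+1}$, we have $\sum_{I_{j+1}}|f|^2\le1$, and so $\sum_{I_{j+1}}|f'|^2\le C$. Apply Lemma \ref{lemma6.B} to $A=\ga\ga^*$, for which $A[x]=|f'(x)|^2$, first on $I_{j+1}$ and then on $I_j$. Together with \eqref{eq7.C}, it yields
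\begin{equation}\label{eq7.D}
\Vert\ga(f)\Vert^2\le\frac CR, \qquad \sum_{x\in I_j}|f(x)|^4\le\frac CR.
\end{equation}
Also, $|f(x)|^2\le CR^{-1+\eta/4}$ on $I_j$, because $|T_j|\le R^{\eta/4}$. Since $\K(x,x)$ is the maximum of $|f(x)|^2$ over unit vectors, $\K(x,x)\le1/4$ on $I_j$.

\emph{Step} 3. Set $\Ga:=\sum_i\ga(f_i)\ga(f_i)^*$. The first bound in \eqref{eq7.D} says that $\Vert\Ga\Vert\le C/R$. By \eqref{eq7.C},
$$
\big|\sqrt{\K(x,x)}-\sqrt{\Ga[x]}\big|\le CR^{-1/2-\eta/4}, \qquad x\in I_j\cup I_{j+1}.
$$
So the inequality $X_j\ge cn_j$ and Lemma \ref{lemma6.B} on $I_{j+1}$ give $\tr\Ga\ge cn_j/R$. Now apply the last claim of that lemma on $I_j$. We obtain a set $H\subset I_j$ such that
$$
|H|\le CR/n_j^2, \qquad \K(x,x)\ge c_0n_j/R \quad\text{for $x\in I_j\setminus H$}.
$$
Since $n_j$ is large, $H\ne I_j$. This proves the lower bound for the maximum.

\emph{Step} 4. Take $f$ as in \eqref{eq7.A}. On $H$ we use $|f(x)|^2\le\K(x,x)$ and the Cauchy--Schwarz inequality. By \eqref{eq7.D},
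$$
\La\le\frac R{c_0n_j}\sum_{x\in I_j}|f(x)|^4+|H|^{1/2}\Big(\sum_{x\in I_j}|f(x)|^4\Big)^{1/2}\le\frac{C_0}{n_j}.
\qedhere
$$
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition \ref{prop5.B}]
\emph{Step} 1. Let $\mathcal G$ be the event that, for every $j\in[j_0,J]$, the set $T$ is $j$-good and \eqref{eq7.B} holds throughout stage $j$. By Lemmas \ref{lemma6.A} and \ref{lemma7.A} and by \eqref{eq4.B}, $\PP(\mathcal G)\ge3/4$ once $j_0$ is large, uniformly in $J$ and $N$. On $\mathcal G$, Lemma \ref{lemma7.B} and the choice of $p$ give
$$
2\epsi\le m_{j_0}\le\tfrac14, \qquad \epsi:=c_0n_{j_0}2^{-j_0-1}.
$$
They also give $\La\le C_0/n_j$ throughout each stage $j$.

\emph{Step} 2. Let $\chi_\tau$ be the indicator of the event that $m_{\tau-}\le2m_{j_0}$ and $\La_{\tau-}\le C_0/n_j$, where $j$ is the current stage. Consider the martingale
$$
U_\tau:=\frac1{m_{j_0}}\int_{j_0}^\tau\chi\,dm,
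$$
with $U:=0$ if $m_{j_0}=0$. By \eqref{eq7.A}, $\E U_{J+1}^2\le4C_0\sum_{j\ge j_0}1/n_j$. So, for $j_0$ large, Doob's inequality gives $\sup|U|\le1/2$ with probability at least $3/4$. If this event and $\mathcal G$ both occur, then $\chi$ never vanishes and $m=m_{j_0}(1+U)$ at all times. Thus $\epsi\le m_{J+1}\le1/2$ with probability at least $1/2$, and
$$
\E\,[m_{J+1}(1-m_{J+1})]\ge\epsi/4.
$$
We now fix $j_0$, and with it $\epsi$.

\emph{Step} 3. For $q\in I_{j_0}$, the event $\{p=q\}$ is determined at time $j_0$. On it, $m_{J+1}$ is the conditional probability of $q\in S$ given $T$ and all the other particles below $2^{J+1}$. Conditioning on less can only increase the mean conditional variance. So for every finite $W\subset\Z$, taking $J$ and $N$ large enough, we get
$$
\sum_{q\in I_{j_0}}\E\Var\big(\one_{-q\in\om}\bigm|\om\cap W\setminus\{-q\}\big)\ge\epsi/4
$$
under $M[L^N]$. The left-hand side is a continuous function of finitely many cylinder probabilities. Letting $N\to\infty$, we obtain the same inequality under $M[L_B]$. Finally let $W$ increase to $\Z$. By martingale convergence, for some $q$ the occupation of the site $-q$ is not determined by the rest of the configuration. So $M[L_B]$ is not rigid.
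\end{proof}

This completes the proof of Theorem \ref{thm1.C}.

\begin{proof}[Proof of Corollary \ref{cor1.D}]
Claim (i) follows from \eqref{eq1.B} and Theorems \ref{thm1.B} and \ref{thm1.A}(iii).

For (ii), note that convergence of the integral is equivalent to \eqref{eq4.B}. Take Rudin--Shapiro signs $\epsi_k=\pm1$, so that $|\sum_{k\in I_j}\epsi_ku^k|\le C2^{j/2}$ on $\T$. Set $t_k:=\epsi_k2^{-j}\sqrt{a(2^j)}$ for $k\in I_j$. The $j$th dyadic block of $Y$ has supremum norm at most $C\varpi(2^{-j})$. By Bernstein's inequality, the modulus of continuity of $Y$ is at most
$$
C\sum_j\min(1,2^j\de)\,\varpi(2^{-j})\le C\varpi(\de).
$$
By Theorem \ref{thm1.C}, the measure with symbol $e^Y$ is not rigid. By Theorem \ref{thm1.A}, the symbol $\varphi:=\theta_\zeta e^Y$ has the required properties for almost every $\zeta$.
\end{proof}

\begin{remark}
Theorems \ref{thm1.A} and \ref{thm1.B} concern all symbols, but the converse in Theorem \ref{thm1.C} is proved only under its two hypotheses. H\"older continuity enters through Lemmas \ref{lemma5.A} and \ref{lemma6.A}. The two-sided bound on $|t_k|$ ensures that every selected column is spread over a whole dyadic block. We do not have a criterion of rigidity for an arbitrary symbol. Question 5.2 of \cite{BO} also asks about translation invariant kernels, which are not treated here.
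\end{remark}

\end{document}
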